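\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hup}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HQS}{\mathrm{HQS}}
\newcommand{\HR}{\mathcal H_{\R}}
\newcommand{\HT}{\mathcal H_{\T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pv}{\operatorname{p.v.}\!}

\title[Harmonic Quasiconformal Boundary Maps]
{A Short Proof that Harmonic Quasiconformal Boundary Maps Do Not Form a Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C62, 30F60, 30H35, 42B20}
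\keywords{Harmonic quasiconformal mapping, boundary correspondence, Hilbert transform, iteration, BMO-Teichm\"uller space}

\begin{document}

\begin{abstract}
Liu and Shen recently showed that the boundary values of harmonic
quasiconformal self-maps of the half-plane, or of the disk, are closed
neither under composition nor under inversion, even arbitrarily near the
identity. We give a short real-variable proof. Our example equals
$xe^{\varepsilon\sin\log x}$ for $x>0$ and is linear for $x\le0$. A symmetry
allows all of its iterates to be treated at once: for small $\varepsilon$,
the $n$-th iterate leaves the class unless $n^2=n$. We also shorten the proof
that the normalized class is contractible in the BMO-Teichm\"uller topology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Quasiconformality survives composition and inversion, whereas harmonicity
usually does not. On the boundary the matter is less clear, because one
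boundary map has many extensions. By the theorem of Beurling and
Ahlfors~\cite{BA}, the quasiconformal self-maps of the upper half-plane
$\Hup$ that fix $\infty$ induce exactly the group of quasisymmetric
homeomorphisms of $\R$. We write $\HQS(\R)$ for the subset induced by those
maps which are also harmonic.

This subset was determined by Kalaj and Pavlovi\'c~\cite{KP}, following
Pavlovi\'c's work on the disk~\cite{Pavlovic}. Their description uses the
Hilbert transform
\begin{equation}\label{eq:HR}
 \HR f(x)=\frac1\pi\pv\int_{\R}
 \left(\frac1{x-t}+\frac{t}{1+t^2}\right)f(t)\,dt,
\end{equation}
which in this normalization annihilates constants. They asked whether
$\HQS(\R)$ is a group. Liu and Shen~\cite[Theorems~3.1 and~4.2]{LS} showed
that it is not, and that neither is its analogue on the circle. They credit
their examples to Google's Gemini~4 Argon.

We keep three ideas from~\cite{LS}: using a map that commutes with a
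dilation, comparing logarithmic means on the two half-lines, and reaching the
circle by a cutoff. The example there is built from $z^i$ and oscillates on
both half-lines. Its second iterate is handled by a second-order expansion of
the derivative, and its inverse by a separate integral evaluation. The
obstruction is proved by function theory in a strip for the line, and again
by conjugate Poisson integrals for the circle, where a commutator estimate is
also needed.

Our example is linear on one half-line and odd, in logarithmic coordinates,
on the other. Oddness turns the relevant mean into the mean of a hyperbolic
cosine, so the iterates are needed only to first order, where composition is
addition. A single elementary estimate for~\eqref{eq:HR} then gives
membership, non-membership and the norm bound, on both the line and the circle.

Sections~\ref{sec:real} and~\ref{sec:circle} contain this proof. They quote
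only the boundary criteria of~\cite{KP,Pavlovic}, which~\cite{LS} also uses.
Section~\ref{sec:topology} is independent of them and shortens the proof of
the contractibility theorem~\cite[Theorem~5.2]{LS}.

\section{The counterexample on the real line}\label{sec:real}
According to~\cite[Theorem~1.2]{KP}, an increasing homeomorphism $h$ of $\R$
satisfies
\begin{equation}\label{eq:KP}
 h\in\HQS(\R)\quad\Longleftrightarrow\quad
 h\text{ is bi-Lipschitz and }\HR(h')\in L^\infty(\R).
\end{equation}
For $n\in\Z$, we denote the $n$-th iterate of $h$ by $h^n$. The cases $n=2$
and $n=-1$ of the next theorem give~\cite[Theorem~3.1]{LS}.

\begin{theorem}\label{thm:line}
For $0<\varepsilon\le1/2$, put
\[
 g_\varepsilon(x)=
 \begin{cases}
  xe^{\varepsilon\sin\log x},&x>0,\\
  c_\varepsilon x,&x\le0,
 \end{cases}
 \qquad
 c_\varepsilon=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\varepsilon\sin s}\,ds.
\]
Then $g_\varepsilon$ belongs to $\HQS(\R)$, fixes $0$ and $1$, and satisfies
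\begin{equation}\label{eq:smallline}
 \|g_\varepsilon'-1\|_\infty+\|\HR(g_\varepsilon'-1)\|_\infty=O(\varepsilon).
\end{equation}
For each integer $n\ne0,1$, we have $g_\varepsilon^n\notin\HQS(\R)$ for all
sufficiently small $\varepsilon$.
\end{theorem}

Call $p:\R\to\R$ \emph{admissible} if it is continuous, vanishes at $0$, is
smooth away from $0$, and
\[
 N(p):=\sup_{x\ne0}\bigl(|p'(x)|+|xp''(x)|\bigr)<\infty.
\]
Such a function satisfies $|p(x)|\le N(p)|x|$. We associate with it the
integral
\[
 J_p(r)=\int_1^r\frac{p(t)+p(-t)}{t^2}\,dt\qquad(r>0).
\]
The lemma below is an instance of the classical device of truncating the
Hilbert kernel at the distance to the singular point.

\begin{lemma}\label{lem:H}
There is an absolute constant $C$ such that, for every admissible $p$ and
every $x\ne0$,
\begin{equation}\label{eq:H}
 \bigl|\pi\HR(p')(x)-J_p(|x|)\bigr|\le CN(p).
\end{equation}
\end{lemma}

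\begin{proof}
Let $r=|x|$ and write the kernel in~\eqref{eq:HR} as
\[
 \left(\frac1{x-t}+\frac{\one_{|t|>r}}t\right)
 +\left(\frac t{1+t^2}-\frac{\one_{|t|>1}}t\right)
 +\frac{\one_{|t|>1}-\one_{|t|>r}}t.
\]
We integrate each term against $p'(t)$. In the first, substitute $t=x\tau$.
Up to sign, the kernel becomes $\one_{|\tau-1|<1/2}/(1-\tau)$ plus a fixed
integrable function. Since $|p'(x\tau)-p'(x)|\le2N(p)|\tau-1|$ for
$|\tau-1|<1/2$, the principal value is $O(N(p))$. The second kernel is a fixed
integrable function, so it also contributes $O(N(p))$. By integration by
parts, the third contributes
\[
 \int_1^r\frac{p'(t)-p'(-t)}t\,dt
 =J_p(r)+\left[\frac{p(t)+p(-t)}t\right]_1^r,
\]
and the last term has modulus at most $4N(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Implied constants in this proof depend only on $n$. The map
$\sigma(s)=s+\varepsilon\sin s$ is an odd diffeomorphism of $\R$ that
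commutes with translation by $2\pi$, and
$g_\varepsilon(e^s)=e^{\sigma(s)}$. Thus, for $n\in\Z$, the displacement
\[
 \delta_n(s)=\sigma^n(s)-s
\]
is odd and $2\pi$-periodic. It is smooth in
$(\varepsilon,s)\in(-1,1)\times\R$ and vanishes at $\varepsilon=0$, so
$\delta_n,\delta_n',\delta_n''=O(\varepsilon)$. From $\delta_0=0$ and
$\delta_{n+1}-\delta_n=\varepsilon\sin(s+\delta_n)$ we get
$\delta_n=n\varepsilon\sin s+O(\varepsilon^2)$. Oddness now gives
\begin{equation}\label{eq:m}
 m_n:=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\delta_n}\,ds
 =\frac1{2\pi}\int_{-\pi}^{\pi}\cosh\delta_n\,ds
 =1+\frac{n^2\varepsilon^2}4+O(\varepsilon^3).
\end{equation}
Note that $c_\varepsilon=m_1$.

Let $p=g_\varepsilon^n-\id$. It equals $x(e^{\delta_n(\log x)}-1)$ for $x>0$
and $(m_1^n-1)x$ for $x\le0$, so it is admissible with $N(p)=O(\varepsilon)$.
The periodic function $e^{\delta_n}-m_n$ is $O(\varepsilon)$ and has mean
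zero. Hence
\begin{equation}\label{eq:J}
 J_p(r)=\int_0^{\log r}\bigl(e^{\delta_n(s)}-m_1^n\bigr)\,ds
 =(m_n-m_1^n)\log r+O(\varepsilon),
\end{equation}
and Lemma~\ref{lem:H} yields, uniformly in $x\ne0$,
\begin{equation}\label{eq:main}
 \pi\HR\bigl((g_\varepsilon^n)'\bigr)(x)=(m_n-m_1^n)\log|x|+O(\varepsilon).
\end{equation}

For $n=1$ the logarithmic term vanishes, and~\eqref{eq:smallline} follows.
The map $g_\varepsilon$ fixes $0$ and $1$, and it is bi-Lipschitz because
$c_\varepsilon>0$ and
$g_\varepsilon'(e^s)=e^{\varepsilon\sin s}(1+\varepsilon\cos s)$. So
$g_\varepsilon\in\HQS(\R)$ by~\eqref{eq:KP}. For $n\ne0,1$,
formula~\eqref{eq:m} gives
\begin{equation}\label{eq:gap}
 m_n-m_1^n=\frac{n^2-n}4\,\varepsilon^2+O(\varepsilon^3)>0
\end{equation}
when $\varepsilon$ is small. Then~\eqref{eq:main} tends to $-\infty$ as
$x\to0$, and $g_\varepsilon^n\notin\HQS(\R)$ by~\eqref{eq:KP}.
\end{proof}

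\begin{remark}
To answer only the question of Kalaj and Pavlovi\'c, no expansion in
$\varepsilon$ is needed. As means of nonconstant hyperbolic cosines, $m_1$
and $m_{-1}$ both exceed $1$. Thus $m_{-1}\ne1/m_1$, and
$g_\varepsilon^{-1}\notin\HQS(\R)$ for every $0<\varepsilon\le1/2$.
\end{remark}

\section{The counterexample on the circle}\label{sec:circle}
An orientation-preserving homeomorphism $h(e^{it})=e^{i\varphi(t)}$ of the
unit circle $\T$ is said to lie in $\HQS(\T)$ if its Poisson integral is
quasiconformal. By~\cite[Theorem~1.1]{Pavlovic},
\begin{equation}\label{eq:Pav}
 h\in\HQS(\T)\quad\Longleftrightarrow\quad
 \varphi\text{ is bi-Lipschitz and }\HT(\varphi')\in L^\infty(\T),
\end{equation}
where
\[
 \HT f(x)=\frac1{2\pi}\pv\int_{-\pi}^{\pi}f(t)\cot\frac{x-t}2\,dt.
\]
The kernels of $\HT$ and $\HR$ differ by a bounded function on the rectangle
$|x|\le\pi$, $|t|\le1$. So Lemma~\ref{lem:H} also shows that, for admissible
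$p$ supported in $[-1,1]$,
\begin{equation}\label{eq:HT}
 \pi\HT(p')(x)=J_p(|x|)+O(N(p))\qquad(0<|x|\le\pi).
\end{equation}
Taking $n=2$ and $n=-1$ below recovers~\cite[Theorem~4.2]{LS}.

\begin{theorem}\label{thm:circle}
Fix $0<\eta<1$. For small $\varepsilon>0$ there are maps
$h_\varepsilon(e^{it})=e^{i\varphi_\varepsilon(t)}$ in $\HQS(\T)$ that fix
every point outside the arc $\{e^{it}:|t|<\eta\}$ and satisfy
\begin{equation}\label{eq:smallcircle}
 \|\varphi_\varepsilon'-1\|_\infty
 +\|\HT(\varphi_\varepsilon'-1)\|_\infty=O(\varepsilon).
\end{equation}
For each integer $n\ne0,1$, we have $h_\varepsilon^n\notin\HQS(\T)$ for all
sufficiently small $\varepsilon$.
\end{theorem}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$, supported in $(-\eta,\eta)$, with
$\chi=1$ in a neighborhood of $0$, and put
\[
 \varphi_\varepsilon=\id+\chi\cdot(g_\varepsilon-\id).
\]
The product rule gives $N(\varphi_\varepsilon-\id)=O(\varepsilon)$. For small
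$\varepsilon$, the map $\varphi_\varepsilon$ is therefore bi-Lipschitz, and
its restriction to $[-\pi,\pi]$ defines a circle homeomorphism
$h_\varepsilon$.

On $[-\pi,\pi]$, the difference $\varphi_\varepsilon-g_\varepsilon$ is
$O(\varepsilon)$, and it vanishes on a fixed neighborhood of $0$.
So~\eqref{eq:J} with $n=1$ gives
$J_{\varphi_\varepsilon-\id}(r)=O(\varepsilon)$ for $0<r\le\pi$.
Now~\eqref{eq:HT} proves~\eqref{eq:smallcircle}, and
$h_\varepsilon\in\HQS(\T)$ by~\eqref{eq:Pav}.

Let $n\ne0,1$ and $p=\varphi_\varepsilon^n-\id$. This function is supported
in $[-1,1]$ and smooth away from $0$. Near the common fixed point $0$ of
$\varphi_\varepsilon$ and $g_\varepsilon$, it agrees with
$g_\varepsilon^n-\id$. Hence $p$ is admissible, and for small $r$ the integral
$J_p(r)$ differs from the one in~\eqref{eq:J} by a constant. For small
$\varepsilon$, \eqref{eq:gap} and~\eqref{eq:HT} show that
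$\HT(p')(x)\to-\infty$ as $x\to0$. Since $\HT1=0$, criterion~\eqref{eq:Pav}
gives $h_\varepsilon^n\notin\HQS(\T)$.
\end{proof}

\section{Contractibility in the BMO topology}\label{sec:topology}
Write $u_I$ for the average of $u$ over a bounded interval $I$, and
$\|u\|_{\BMO}=\sup_I|u-u_I|_I$. Let $X$ be the set of maps in $\HQS(\R)$ that
fix $0$ and $1$. By~\eqref{eq:KP}, $X$ is convex. The BMO-Teichm\"uller space
induces on $X$ the topology of the metric
\[
 d(h,g)=\|\log h'-\log g'\|_{\BMO}.
\]

\begin{theorem}[{Liu--Shen~\cite[Theorem~5.2]{LS}}]\label{thm:contract}
The point $\id$ is a strong deformation retract of $(X,d)$.
\end{theorem}

As in~\cite{LS}, we control the convex hulls of small balls and then use
Dugundji's method~\cite{Dug}. One partition of unity on $X\times(0,1]$
replaces the sequence of approximating maps and the telescoping homotopy used
there. For the convex hulls we compare arithmetic and geometric means, as in
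Hru\v s\v cev's description of $A_\infty$ weights~\cite{Hruscev}. The
square-root bound ending that comparison is known; see Korey~\cite{Korey}.

\begin{lemma}\label{lem:hull}
There are absolute constants $r_0,C>0$ with the following property. If
$h,g_1,\dots,g_k\in X$ and $d(g_j,h)<r\le r_0$ for all $j$, then every convex
combination $g=\sum_j\lambda_jg_j$ satisfies $d(g,h)\le C\sqrt r$.
\end{lemma}

\begin{proof}
Put $w_j=g_j'/h'$ and $w=\sum_j\lambda_jw_j=g'/h'$. Fix $I$, and let
$G(f)=\exp((\log f)_I)$. The John--Nirenberg
theorem~\cite[Chapter~VI]{Garnett} provides absolute constants $r_0>0$ and
$C_0>1$ such that $(e^{|u-u_I|})_I\le C_0$ whenever $\|u\|_{\BMO}\le r_0$.
Applying it to $u=(r_0/r)\log w_j$ and using H\"older's inequality, we get
$(w_j)_I\le KG(w_j)$ with $K=C_0^{r/r_0}=1+O(r)$. Since
$G(w_j)=G(w)G(w_j/w)\le G(w)(w_j/w)_I$, summation gives $w_I\le KG(w)$.

Thus $v=\log w-(\log w)_I$ satisfies $v_I=0$ and $(e^v-1-v)_I\le K-1$. Its
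positive part obeys $v_+^2\le2(e^v-1-v)$, so
\[
 |v|_I=2(v_+)_I\le2\sqrt{2(K-1)}\le C\sqrt r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
The metric space $Y=X\times(0,1]$ is covered by the open sets
\begin{align*}
 W_{\id}&=\{(h,t)\in Y:\ d(h,\id)<t\ \text{ or }\ t>1/2\},\\
 W_g&=\{(h,t)\in Y:\ h\ne\id,\ d(h,g)<t<1\}\qquad(g\in X\setminus\{\id\}).
\end{align*}
By paracompactness, there is a locally finite partition of unity
$\{\lambda_g\}_{g\in X}$ on $Y$ with $\lambda_g=0$ outside $W_g$. Define
$D:X\times[0,1]\to X$ by
\[
 D(h,0)=h,\qquad D(h,t)=\sum_{g\in X}\lambda_g(h,t)\,g\quad(t>0).
\]
Near any point of $Y$ only finitely many $g$ occur, and their derivatives are
bounded above and away from zero. So $\log D(h,t)'$ varies continuously in
$L^\infty$, and $D$ is continuous on $Y$. If $0<t\le\min\{r_0,1/2\}$, every
$g$ with $\lambda_g(h,t)>0$ satisfies $d(g,h)<t$. Lemma~\ref{lem:hull} then
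gives $d(D(h,t),h)\le C\sqrt t$, so $D$ is also continuous at the points of
$X\times\{0\}$. Finally, $W_{\id}$ is the only set of the cover containing a
point of the form $(h,1)$ or $(\id,t)$. Therefore $D(h,1)=D(\id,t)=\id$.
\end{proof}

\section{Further questions}
Theorem~\ref{thm:line} suggests asking which maps $h\in\HQS(\R)$ have all
their iterates $h^n$, $n\in\Z$, in $\HQS(\R)$. The arguments above do not
address the question, raised in~\cite{LS}, of whether every element of
$\HQS(\R)$ is the conformal welding of a chord-arc curve.

\end{document}
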